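\documentclass[global,twocolumn]{svjour}
\usepackage{amsmath,amssymb}
\journalname{Applied Physics B}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Approaching the Heisenberg limit at any flux with a gravity compensated atom laser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show theoretically that a gravity compensating quadrupole guide can convert a strongly interacting atom laser beam into a nearly Gaussian beam without loss of atoms. For a matched input and a small residual acceleration $a$, the beam quality parameter far from the source obeys $M^2\le 1+Ca/g$. The constant $C$ is independent of the flux, although $M^2$ at the entrance grows without bound with the flux. The result is an adiabatic theorem for the paraxial Gross-Pitaevskii equation that holds uniformly from the Thomas-Fermi limit to the ideal gas. A second bound is fully explicit and valid for any acceleration. For $4.5\times10^6$ $^{87}$Rb atoms per second entering in the transverse ground state at $3.5$~mm/s, it gives $M^2<1.25$ along the entire beam.
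\end{abstract}

\section{Introduction}
\label{intro}

An atom laser for interferometry should combine a high flux with a clean transverse mode~\cite{Robins2013}, and long interrogation times require a slow beam. These demands compete. A slow, bright beam is dense, and the repulsion between its atoms deforms the mode.

The mode is characterized by the beam quality parameter $M^2$~\cite{Riou2006}, which equals one at the Heisenberg limit. Raman outcoupling has produced $M^2=1.4$~\cite{Jeppesen2008}. That work also found a limit of about $1.3$, set by the non-Gaussian shape of the condensate, and suggested removing the interaction with a Feshbach resonance to overcome it. In guided atom lasers~\cite{Guerin2006,Couvert2008}, a ground state fraction of $85\%$ was reached~\cite{Gattobigio2009}, and the outcoupling and its flux limits were analyzed~\cite{Vermersch2011,Bernard2011}.

Kleine B\"uning et al.~\cite{KB2010} used a magnetic quadrupole field both to guide the beam and to compensate gravity. They obtained accelerations down to $0.0027\,g$ and, at $0.14\,g$, a flux of $4.5\times10^6$ atoms per second with $M^2\le2.5$.

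The theory of such a beam has to include both interaction and acceleration. Impens~\cite{Impens2009} found an exactly conserved nonlinear quality factor, but only for constant velocity. Scaling equations that cover all interaction strengths assume a frozen profile~\cite{Marinica2026}, and slow interaction ramps were studied variationally and numerically~\cite{Zimmer2010}. Adiabatic theorems for the Gross-Pitaevskii equation were first proven for weak nonlinearity~\cite{Sparber2016,Gang2017}. Recently, Bachmann and Schraven~\cite{Bachmann2026} removed this restriction by an energy method. They treat a time dependent trap at a fixed coupling over a bounded interval of the slow time, and do not control how the error depends on the coupling.

In this work the error is bounded uniformly in the coupling and for all propagation distances. As a consequence, the shape of the source mode no longer limits the beam quality. The guide of Ref.~\cite{KB2010} removes the deformation up to a remainder of order $a/g$, at any flux and at a fixed scattering length. The precise statements are Eqs.~(\ref{eq:bound1}), (\ref{eq:main}) and (\ref{eq:main2}). They are proven within the paraxial mean-field model for a specified input beam. No experiment or simulation is reported.

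\section{Model}
\label{model}

We first introduce the propagation equation. We then derive the properties of its ground state on which the uniform bound rests.

\subsection{Quadrupole guide and paraxial equation}

Units with $\hbar=m=1$ are used. At a distance $z$ below the quadrupole center and $r$ from the axis, the potential is $(g-a)\sqrt{z^2+r^2/4}-gz$. Near the axis it provides the acceleration $a$ and a harmonic confinement with
\begin{equation}\label{eq:omega}
\omega^2=(g-a)/(4z).
\end{equation}
We label each plane by the time $t$ at which the atoms pass it. For a stationary beam of flux $J$, velocity $v$ and scattering length $a_s>0$, the normalized transverse wave function obeys the paraxial equation~\cite{Impens2009}
\begin{equation}\label{eq:gp}
i\partial_t\psi=\left[-\tfrac12\Delta+\tfrac12\omega^2r^2+2\pi N|\psi|^2\right]\psi .
\end{equation}
The interaction parameter $N=2a_sJ/v$ decreases as the beam accelerates. Equation~(\ref{eq:gp}) defines the model, and no further approximation is made. Identities are derived for smooth decaying solutions and extend to finite energy by the usual approximation argument.

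The beam quality is given by
\begin{equation}\label{eq:m4}
M^4=\langle r^2\rangle\langle p^2\rangle-\Gamma^2,\qquad
\Gamma=\mathrm{Re}\,\langle\mathbf r\cdot\mathbf p\rangle .
\end{equation}
For a round beam this is the usual $M^2=2\Delta x\Delta p_x$, with $\Delta x$ taken at the waist.

For a normalized state $\chi$ with density $\rho=|\chi|^2$, the energy in a guide of unit frequency is
\begin{equation}
\cE_N[\chi]=\int\left(\tfrac12|\nabla\chi|^2+\tfrac12r^2\rho+\pi N\rho^2\right)\dd^2r .
\end{equation}
Its positive minimizer $\phi$ is unique and radially decreasing. We denote its energy by $E(N)$, its chemical potential by $\mu\ge E$ and its density by $n=\phi^2$. The excess energy $X_N=\cE_N-E(N)$ has the representation~\cite{Lassoued1999}
\begin{equation}\label{eq:X}
X_N[\chi]=\int\left[\frac n2\Big|\nabla\frac\chi\phi\Big|^2+\pi N(\rho-n)^2\right]\dd^2r ,
\end{equation}
which follows from the ground state equation by partial integration. Hence, for any real phase $\vartheta$,
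\begin{equation}\label{eq:phase}
X_N[\chi e^{i\vartheta}]\le2X_N[\chi]+\langle|\nabla\vartheta|^2\rangle .
\end{equation}

\subsection{Transverse ground state}
\label{ground}

In Sects.~\ref{ground} and \ref{flow}, primes and integrals refer to $s=r^2/2$. We write $A\lesssim B$ if $A\le CB$ with a numerical constant $C$, and $A\asymp B$ if also $B\lesssim A$. Let
\begin{gather*}
U=f^2=2\pi Nn,\quad \kappa=-f'/f\ge0,\quad y=s\kappa,\\
\xi=s-\mu,\quad P=U+\xi,\quad Q=\textstyle\int_s^\infty U .
\end{gather*}
Then $Q(0)=N$, and the ground state equation reads $(sf')'=Pf$. Differentiation gives
\begin{align}
P&=s\kappa^2-y',\label{eq:ric}\\
(sP')'&=1+2UP+2s\kappa^2U,\label{eq:P}\\
(s^2U\kappa')'&=sUB,\qquad B=\kappa^2-1+2\kappa U .\label{eq:B}
\end{align}

The minimizer is nondegenerate by Eq.~(\ref{eq:X}), so it depends smoothly on $N\ge0$. At large $s$ its equation reduces to Kummer's equation up to an exponentially small term. This yields the standard expansion
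\begin{equation}\label{eq:tail}
\ln\phi=-s+\tfrac12(\mu-1)\ln s+c(N)+O(1/s),
\end{equation}
which may be differentiated in $s$ and $N$, uniformly for bounded $N$. All boundary terms at infinity below therefore vanish.

Two monotonicity properties hold for every $N>0$. First, $\kappa'\ge0$. Otherwise $s^2U\kappa'$ would be negative on an interval and vanish at its ends, so $B$ would pass from negative to positive values there. But $B'=2(\kappa+U)\kappa'-4\kappa^2U<0$ on such an interval. It follows that $y'\ge0$ and $P\le s\kappa^2$. Since $2\kappa'(0)=B(0)$, we also have $\kappa(0)>0$ and $P(0)=-\kappa(0)<0$. In particular $U<\mu$.

Second, for $0\le c<1$ the function $T=P-cs$ changes sign exactly once and increases afterwards. Indeed $T(0)<0$, $T\to\infty$, and Eq.~(\ref{eq:P}) gives $(sT')'>0$ wherever $T\ge0$.

We now assume $N\ge N_*$, where $N_*\ge1$ is a sufficiently large numerical constant. The regions $s\le\mu$ and $s\ge\mu$ are called inside and outside. They are joined by a surface layer of width $\ell=\mu^{1/3}$. With $h=|\xi|+\ell$, we claim
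\begin{equation}\label{eq:size}
\begin{aligned}
&U\asymp h,\quad \kappa\lesssim1/h,\quad |P|\lesssim\mu/h^2&&\text{inside},\\
&U\lesssim\ell,\quad \kappa\asymp\sqrt{h/s},\quad P\asymp h&&\text{outside}.
\end{aligned}
\end{equation}
Estimates of this kind are known~\cite{Dalfovo1996,Karali2015}. A short derivation is included for completeness.

Outside, $\kappa^2\ge U/s$ gives $(1/f)'\ge s^{-1/2}$ and thus $U(\mu+\ell)\le2\ell$. The second monotonicity property then yields $P\le3\ell$ for $s\le\mu+\ell$. The operator $-\partial_ss\partial_s+P$ is nonnegative because it annihilates $f>0$. Testing it with a sine on $[s,s+\ell]$ and using $P'\le1$ gives $P\ge-(1+2\pi^2)\ell$ inside. Hence $U=|\xi|+O(\ell)$ inside, while $U\le3\ell$ and $P\le3h$ outside.

For $s$ outside, either $y(s)^2\le2\max sP\lesssim sh$, with the maximum taken over $[s,s+\ell]$, or $y'\ge y^2/(2s)$ throughout this interval. In the second case, integration gives $y(s)\lesssim s/\ell\le\sqrt{sh}$. Thus $\kappa\lesssim\sqrt{h/s}$ outside. It follows that $\kappa\lesssim1/\ell$ and $U\gtrsim\ell$ for all $\xi$ below any fixed multiple of $\ell$. This proves $U\asymp h$ inside and $s\kappa^2\ge P\gtrsim h$ outside. Inside, $\kappa|\xi|\le\ln[U(s)/U(s+|\xi|/2)]\lesssim1$, so $\kappa\lesssim1/h$ and $P\lesssim\mu/h^2$.

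For the lower bound on $P$, consider $\xi\le-A\ell$ with a large constant $A$. The operator $-\partial_ss\partial_s+2U$ maps $\mu/\xi^2$ to a function $\gtrsim\mu/|\xi|$. By Eq.~(\ref{eq:P}) it maps $P$ to a function $\ge-C\mu/|\xi|$. Since $|P|\lesssim\ell$ at the boundary, the maximum principle gives $P\ge-C'\mu/\xi^2$. This completes Eq.~(\ref{eq:size}).

Integrals over the tail are estimated as follows. Let $s$ be outside, $\tilde s\ge s$ and $\theta=\kappa(s)(\tilde s-s)$. Then $U(\tilde s)\le U(s)e^{-2\theta}$. Since $1/\kappa\lesssim\ell\le h$, the quantities $s$, $h$ and $\kappa$ grow at most by a factor $C(1+\theta)$. For any fixed product $\Pi$ of these quantities and fixed $j$,
\begin{equation}\label{eq:rule}
\int_s^\infty U\,\Pi\,(1+\theta)^j\lesssim\frac{U(s)\Pi(s)}{\kappa(s)} .
\end{equation}
Together with Eq.~(\ref{eq:size}) this shows that $N\asymp\mu^2$.

\subsection{Displacement of the ground state density}
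\label{flow}

A change of $N$ displaces the ground state density along the radial field $\mathbf w=w\,\mathbf r/r$ defined by
\begin{equation}\label{eq:cont}
N\partial_Nn+\nabla\cdot(n\mathbf w)=0,\qquad
rw=\frac Nn\int_s^\infty\partial_Nn .
\end{equation}
A Thomas-Fermi profile would simply be dilated, with $w=r/4$. We need to control the deviation from this dilation and the largest eigenvalue of $\nabla\mathbf w$,
\[
\lambda=\sup_r\,\max(\partial_rw,\,w/r).
\]

Derivatives of the ground state are governed by the operator
\[
\cL u=-U^{-1}(sUu')'+2Uu .
\]
It is symmetric and positive with the weight $U$. Multiplying by $U\min(u,0)$ and integrating shows that it obeys the maximum principle for polynomially bounded functions, with no boundary condition at $0$ or $\infty$. From Eq.~(\ref{eq:ric}) we obtain $\cL y=s+P$. Hence $sUy'\le2\int_s^\infty sU$, and therefore $\kappa'\le y'/s\lesssim1/(s\kappa)$ outside. In the notation of Eq.~(\ref{eq:rule}),
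\begin{equation}\label{eq:dk}
0\le\kappa(\tilde s)-\kappa(s)\lesssim\theta/h(s).
\end{equation}

Let $S=\mu/h^2$ inside and $S=h$ outside. We use the comparison function
\[
\beta=\begin{cases}(A\ell/U)^3,&U\ge A\ell,\\ 1+c_0\ln(A\ell/U),&U\le A\ell .\end{cases}
\]
In the two regions, $\cL\beta$ equals $\beta(2U+6P-30s\kappa^2)$ and $2c_0(P+s\kappa^2)+2U\beta$, respectively. We choose first $A$ large and then $c_0>0$ small. Equation~(\ref{eq:size}) then gives $\cL\beta\gtrsim S$. The kink is concave and contributes with the same sign. Moreover $\beta\lesssim(\ell/h)^3$ inside, $\beta\lesssim h\kappa$ outside, and
\begin{equation}\label{eq:beta}
U(\beta+\beta^2)\lesssim S,\qquad \int_0^\infty U(\beta+\beta^2)\lesssim\ell^2 .
\end{equation}

The derivative along the Thomas-Fermi scaling is $D=\mu\partial_\mu+s\partial_s$. We define $\sigma$ by $DU=(1+2\sigma)U$, so that $Dy=-s\sigma'$ and $DP=P+2\sigma U$. Applying $D$ once and twice to Eq.~(\ref{eq:ric}) gives
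\begin{align}
\cL\sigma&=-2P,\label{eq:sig}\\
\cL D\sigma&=-4P-8U\sigma-4U\sigma^2+2s\sigma'^2 .\label{eq:Dsig}
\end{align}
The first equation implies $|\sigma|\lesssim\beta$ and thus $|(sU\sigma')'|\lesssim US$. Integration from infinity yields $|\sigma'|\lesssim\kappa$ outside. Inside we have $|\sigma'|\lesssim1/h$. For $s\le\mu/2$ this follows by integration from zero. For larger $s$ one integrates from a point in $[s-h/4,s]$ at which the mean value theorem gives $|\sigma'|\lesssim1/h$. Hence $s\sigma'^2\lesssim S$, and Eq.~(\ref{eq:Dsig}) yields $|D\sigma|\lesssim\beta$.

We use the identity $D\int_s^\infty u=\int_s^\infty(Du+u)$ and set $\bar\sigma=N^{-1}\int_0^\infty U\sigma$. Applied to $Q$, the identity gives $\mu\,\dd N/\dd\mu=N/\alpha$ with $\alpha=1/(2+2\bar\sigma)$, and
\begin{equation}\label{eq:Z}
rw=\alpha(s+Z),\qquad Z=\frac2U\int_s^\infty U(\sigma-\bar\sigma).
\end{equation}
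Differentiating, we obtain
\begin{align}
Z'&=2\kappa Z-2(\sigma-\bar\sigma)\label{eq:Z1}\\
&=\frac2U\int_s^\infty U\big[\sigma'-2(\kappa-\kappa(s))(\sigma-\bar\sigma)\big],\label{eq:Z2}\\
DZ&=Z+\frac2U\int_s^\infty U\big[2(\sigma-\sigma(s))(\sigma-\bar\sigma)\nonumber\\
&\hspace{28mm}+D\sigma-D\bar\sigma\big].\label{eq:Z3}
\end{align}
Since $Z(0)=0$ for all $\mu$, the integrands in Eqs.~(\ref{eq:Z}) and (\ref{eq:Z3}) have zero integral over $(0,\infty)$. With Eq.~(\ref{eq:beta}) this gives $|\bar\sigma|+|D\bar\sigma|\lesssim\mu^{-4/3}$. The same bound holds for $\alpha-\frac12$ and $N\partial_N\alpha$.

Inside we may thus replace $\int_s^\infty$ by $-\int_0^s$ in these two equations, and $\int_0^sU(\beta+\mu^{-4/3})\lesssim s/\ell$. Outside we apply Eqs.~(\ref{eq:rule}) and (\ref{eq:dk}). For $Z'$ we use Eq.~(\ref{eq:Z1}) inside and Eq.~(\ref{eq:Z2}) outside. The result is $|Z'|\lesssim1$ everywhere and
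\begin{equation}\label{eq:Zb}
|Z|+|DZ|\lesssim\begin{cases}s/(\ell h)&\text{inside},\\ h&\text{outside}.\end{cases}
\end{equation}
The acceleration of the displacement is
\begin{multline*}
r\left(N\partial_Nw+w\partial_rw\right)=(N\partial_N\alpha)(s+Z)\\
+\alpha^2\left[s/2+DZ+ZZ'-Z^2/(2s)\right].
\end{multline*}
With $k=\ell/h^2$ inside and $k=h^2/s$ outside, we have $\mu^{-8/3}s\lesssim k$, and therefore
\begin{equation}\label{eq:force}
\Big(w-\frac r4\Big)^2+\Big(N\partial_Nw+w\partial_rw-\frac r{16}\Big)^2\lesssim k .
\end{equation}

The bound $|Z'|\lesssim1$ alone would allow excitations to grow as an uncontrolled power of the flux. This is excluded by the one-sided estimate
\begin{equation}\label{eq:lambda}
\lambda\le\tfrac14+C\mu^{-1/2},
\end{equation}
which we prove in four steps.

(i) We have $\cL(\sigma+y+\frac12)=\mu$. Since $\int_0^\infty UPy=-\int_0^\infty sf'(sf')'=0$, the symmetry of $\cL$ gives
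\[
\mu N\bar\sigma=\int_0^\infty\left(U\sigma\cL\sigma+sU\kappa^2\right).
\]
The right side is nonnegative and $\lesssim\int_0^\infty US(1+\beta)\lesssim\mu\ln\mu$. Thus $0\le N\bar\sigma\lesssim\ln\mu$ and $\alpha\le\frac12$.

(ii) Let $u=\sigma+cy$ with $0\le c<1$. By the second monotonicity property, $\cL u=cs-(2-c)P$ is first positive and then negative. Suppose a component of $\{u<0\}$ had a finite right end $s_2$. The maximum principle requires $\cL u<0$ somewhere in this component, and hence on $[s_2,\infty)$. Then $u\le0$ beyond $s_2$. So $s_2$ is a local maximum with $u=0$, where $\cL u=-su''\ge0$, a contradiction. Thus $\{u<0\}$ is empty or a half line. For $c\ge1$ it is empty, since $\cL(\sigma+y)=\mu-U>0$. Consequently $\sigma\ge0$ up to some point $s_1$, and $\zeta=-\sigma/y$ is positive and nondecreasing beyond $s_1$.

(iii) From $U=\int_s^\infty2\kappa U$ and Eq.~(\ref{eq:dk}) we get $1-2\kappa Q/U\lesssim\ell/h$ outside. For $\xi\ge R\ell$ with a large constant $R$, we therefore have
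\begin{equation}\label{eq:far}
2\kappa Q/U\ge\tfrac34,\quad y\ge1,\quad P+U\sigma\ge h/2 .
\end{equation}
In this region Eq.~(\ref{eq:sig}) gives $sU\sigma'\le-hQ$, so $-\sigma'\gtrsim1/\ell$. Since $|\sigma|\lesssim1$ at $\xi=R\ell$, we can enlarge $R$ such that $s_1\le\mu+R\ell$.

(iv) The eigenvalues of $\nabla\mathbf w$ are
\[
\alpha\Big(\frac12+\frac Z{2s}\Big)\quad\text{and}\quad\alpha\Big(\frac12+Z'-\frac Z{2s}\Big).
\]
For $s<s_1$ we have $UZ\le2N\bar\sigma$, and Eq.~(\ref{eq:Z1}) gives $Z'\lesssim\ell^{-2}\ln\mu$. For $s>s_1$, step (ii) and $\int_s^\infty2Uy=sU+Q$ give
\begin{equation}\label{eq:Zneg}
Z\le-\zeta\,(s+Q/U),
\end{equation}
and hence $Z'\le2\bar\sigma$. For $\xi\le R\ell$ this suffices, because $|Z|/s\lesssim\ell^{-2}$ there. For $\xi\ge R\ell$ we have $Z\le0$, and Eqs.~(\ref{eq:far}) and (\ref{eq:Zneg}) yield
\[
Z'-\frac Z{2s}\le\zeta\Big[\frac12-\Big(1-\frac1{4y}\Big)\frac{2\kappa Q}U\Big]+2\bar\sigma\le2\bar\sigma .
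\]
This proves Eq.~(\ref{eq:lambda}).

The remaining range $N\le N_*$ is simpler. By Eq.~(\ref{eq:cont}), $rw/N$ is smooth in $s\ge0$ and $0\le N\le N_*$ and vanishes at $s=0$. By Eq.~(\ref{eq:tail}), its $s$-derivative is bounded and its $N$-derivative is $O(\ln^2s)$ at large $s$. Hence
\begin{equation}\label{eq:smallN}
|\nabla\mathbf w|\lesssim N,\qquad |w|+|N\partial_Nw|\lesssim Nr .
\end{equation}

\section{Atom laser}
\label{laser}

We now bound the beam quality, first for an arbitrary acceleration and then with gravity compensation. The index $0$ on $t$, $z$, $v$, $b$ and $N$ refers to the entrance plane.

\subsection{Beam with arbitrary acceleration}
\label{any}

Let $\omega(t)$ be arbitrary and $v(t)$ nondecreasing. Suppose the beam enters with the ground state profile, with any width and any wavefront curvature. Then for all $t\ge t_0$
\begin{equation}\label{eq:bound1}
M^4(t)\le\Lambda(N_0),\qquad \Lambda(N)=E(N)^2-\tfrac89N,
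\end{equation}
and for every $j>1$
\begin{equation}\label{eq:Lambda}
\Lambda(N)\le1+\frac2{(j-1)(j+2)}+\frac{2N(j-1)^2}{9(j+2)(2j+1)} .
\end{equation}
In particular $\Lambda(N)\le1+N/9$.

The proof uses the nonlinear quality factor of Refs.~\cite{Pare1992,Impens2009},
\[
M_I^4=M^4+Nq,\qquad q=2\pi\langle r^2\rangle\int\rho^2\,\dd^2r ,
\]
which reflects the scaling symmetry of the two-dimensional gas~\cite{Pitaevskii1997}. With $H=\langle p^2\rangle+2\pi N\int\rho^2\dd^2r$, Eq.~(\ref{eq:gp}) gives
\begin{gather*}
\partial_t\langle r^2\rangle=2\Gamma,\qquad \dot\Gamma=H-\omega^2\langle r^2\rangle,\\
\dot H=-2\omega^2\Gamma+\dot Nq/\langle r^2\rangle .
\end{gather*}
Since $M_I^4=\langle r^2\rangle H-\Gamma^2$, we obtain $\partial_tM_I^4=\dot Nq$.

Every density has $q\ge8/9$. To see this, scale to $\langle r^2\rangle=1$ and let $\rho_T$ be the positive part of $\frac2{3\pi}(1-r^2/3)$. Then $\int\rho^2\ge2\int\rho\rho_T-\int\rho_T^2\ge4/(9\pi)$. It follows that
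\begin{equation}\label{eq:lyap}
M^4\le M_I^4-\tfrac89N,\qquad\partial_t\left(M_I^4-\tfrac89N\right)\le0 .
\end{equation}
This parallels the relation between field energy and emittance in charged particle beams~\cite{Wangler1985}.

The quantity $M_I^2$ is the minimum of $\cE_N$ over all dilations and quadratic phases of a given state. Thus $M_I^2\ge E$, with equality for the ground state profile, which proves Eq.~(\ref{eq:bound1}). Inserting the real trial state with $\rho\propto(1-r^2)^j$ for $r<1$ into $E^2\le M_I^4$ gives Eq.~(\ref{eq:Lambda}). We also note for later use that
\begin{equation}\label{eq:MX}
M^4\le\left(E+X_N[\tilde\chi]\right)^2-\tfrac89N
\end{equation}
whenever $\tilde\chi$ differs from $\psi$ by a dilation and a quadratic phase.

\subsection{Matched beam with gravity compensation}
\label{matched}

The bound~(\ref{eq:bound1}) retains the interaction parameter of the entrance plane. With gravity compensation it can be replaced by the local value.

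Let the guide be given by Eq.~(\ref{eq:omega}) with $a>0$, and let the beam be launched at $z_0$ with $v_0=\sqrt{2az_0}$. We can then write $z=at^2/2$, $v=at$ and $N=N_0t_0/t$. Define
\begin{equation}\label{eq:eps}
\eps^2=\frac{16a}{8g-11a},\qquad b=\sqrt{\eps t},
\end{equation}
and write the entering beam as
\begin{equation}\label{eq:input}
\psi(\mathbf r,t_0)=b_0^{-1}e^{ir^2/(8t_0)}\chi_{\rm in}(\mathbf r/b_0).
\end{equation}
The beam is called matched if $\chi_{\rm in}=\phi$. It then has the ground state profile and a diverging wavefront of radius $8z_0$. The residual acceleration and the mismatch, which need not be rotationally symmetric, are combined in
\[
\delta=a/g+(1+N_0)\,X_{N_0}[\chi_{\rm in}] .
\]

The main result is the following. \emph{There are positive constants $\delta_*$ and $C$, independent of $J$, $a_s$, $a$ and $z_0$, such that $\delta\le\delta_*$ implies}
\begin{equation}\label{eq:main}
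M^4(t)\le\Lambda\big(N(t)\big)+C\delta\qquad\text{for all }t\ge t_0 .
\end{equation}
\emph{Once $N(t)\le1$, the mean number $\bar n$ of transverse quanta per atom in the local guide satisfies}
\begin{equation}\label{eq:main2}
M^2-1\le\bar n\le C\left[\delta+N(t)^2\right].
\end{equation}

For a matched beam $\delta=a/g$, and $N^2=N_0^2z_0/z$ tends to zero. Far from the source, both $M^2-1$ and the fraction of atoms outside the Gaussian mode are thus at most of order $a/g$, whatever the flux.

\subsection{Analysis of the propagation}
\label{analysis}

In this section integrals extend over the transverse plane. We apply the scaling transformation~\cite{Kagan1996}
\[
\psi=b^{-1}e^{ir^2/(4t)}\chi(\mathbf r/b,\tau),\qquad\tau=\eps^{-1}\ln(t/t_0).
\]
It turns Eq.~(\ref{eq:gp}) exactly into
\begin{equation}\label{eq:chi}
i\partial_\tau\chi=\left[-\tfrac12\Delta+\tfrac12\Omega^2r^2+2\pi N|\chi|^2\right]\chi
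\end{equation}
with $N=N_0e^{-\eps\tau}$ and $\Omega^2=\eps^2(2g-3a)/(4a)$. This holds for any $\eps>0$. The choice~(\ref{eq:eps}) gives $\Omega^2=1-\eps^2/16$.

We compare $\chi$ with the ground state moving at the velocity $\mathbf V=\nabla\Theta=-\eps\mathbf w$, for which $\partial_\tau n+\nabla\cdot(n\mathbf V)=0$. Such a phase is used in shortcuts to adiabaticity~\cite{Masuda2010}. Here it only serves as a reference, and no driving potential is applied. The distance is measured by the modulated energy~\cite{Brenier2000,Lin2006}
\[
Y=X_N[\chi e^{-i\Theta}] .
\]

Let $\chi=\phi e^{i\Theta}u$, $\eta=\rho-n$ and $\mathbf j=n\,\mathrm{Im}(u^*\nabla u)$. Equation~(\ref{eq:chi}) becomes
\[
i(\partial_\tau+\mathbf V\cdot\nabla)u=-\frac{\nabla\cdot(n\nabla u)}{2n}+(2\pi N\eta+\Phi)u ,
\]
where $\Phi=\mu+\partial_\tau\Theta+V^2/2-(1-\Omega^2)r^2/2$. It follows that $\partial_\tau\eta+\nabla\cdot(\eta\mathbf V+\mathbf j)=0$. The two terms of Eq.~(\ref{eq:X}) therefore change as
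\begin{align*}
\partial_\tau\!\int\frac n2|\nabla u|^2&=\eps\!\int n\,\nabla u^*\!\cdot(\nabla\mathbf w)\nabla u\\
&\quad-\int\mathbf j\cdot\nabla(2\pi N\eta+\Phi),\\
\partial_\tau\!\int\pi N\eta^2&=\eps\pi N\!\int(\nabla\cdot\mathbf w-1)\eta^2\\
&\quad+2\pi N\!\int\mathbf j\cdot\nabla\eta .
\end{align*}
The terms containing $\nabla\eta$ cancel in the sum. With $|\mathbf j|\le\sqrt{\rho n}\,|\nabla u|$ we arrive at
\begin{gather}
\partial_\tau Y\le2\eps\lambda Y+\eps^2\sqrt{2Y\langle F^2\rangle},\label{eq:Y}\\
F=N\partial_Nw+w\partial_rw-(1-\Omega^2)\,r/\eps^2 .\nonumber
\end{gather}

Consider first the part of the beam with $N\ge N_*$. The last term of $F$ is $-r/16$, so $F^2\lesssim k$ by Eq.~(\ref{eq:force}). This cancellation is the reason for the choice~(\ref{eq:eps}). The average of $k$ in any normalized state obeys
\begin{equation}\label{eq:k}
\langle k\rangle\lesssim X_N+\mu^{-4/3}.
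\end{equation}
To prove this, write the state as $\phi u$ and let $\xi_+=\max(\xi,0)$. Expanding $\int n|\nabla u-u\,\mathbf r\,\xi_+/s|^2\ge0$ and integrating by parts gives
\[
\int\frac n2|\nabla u|^2\ge\int_{\xi>0}\rho\Big(2\kappa\xi-1-\frac{\xi^2}s\Big)\ge\int_{\xi>0}\rho\Big(\frac{\xi^2}s-1\Big),
\]
because $\kappa\ge\sqrt{\xi/s}\ge\xi/s$. Now $k\le8(\xi^2/s-1)\mathbf 1_{\xi>0}+G$, where $G$ equals $k$ inside, a constant for $0<\xi<3\sqrt\mu$, and zero beyond. Furthermore
\[
\int\rho G\le\int nG+\pi N\int(\rho-n)^2+\frac1{4\pi N}\int G^2 .
\]
By Eqs.~(\ref{eq:size}) and (\ref{eq:rule}), the first term is $\lesssim\ell^2/N\asymp\mu^{-4/3}$ and the last is $\lesssim\mu^{-3/2}$. With Eq.~(\ref{eq:X}) this proves Eq.~(\ref{eq:k}).

We insert Eqs.~(\ref{eq:lambda}) and (\ref{eq:k}) into Eq.~(\ref{eq:Y}) and use $N\asymp\mu^2$. For $I=N^{1/4}\sqrt Y$ the leading term of $\lambda$ cancels, leaving
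\[
\partial_\tau I\le C_1\eps\left[(N^{-1/4}+\eps)I+\eps N^{-1/12}\right].
\]
We choose $\delta_*$ so small that $C_1\eps\le1/24$. Since $\eps\,\dd\tau=-\dd N/N$, negative powers of $N$ are integrable uniformly in $N_0$. Gronwall's inequality gives
\[
I\lesssim(N_0/N)^{1/24}I(0)+\eps N^{-1/12}.
\]
Initially $\chi=\chi_{\rm in}e^{-i\eps r^2/8}$. The phase $-\eps r^2/8-\Theta$ has the radial derivative $\eps(w-r/4)$. Equations~(\ref{eq:phase}), (\ref{eq:force}) and (\ref{eq:k}) thus yield
\[
I(0)^2\lesssim N_0^{1/2}X_{N_0}[\chi_{\rm in}]+\eps^2N_0^{-1/6}.
\]
Hence $I^2\lesssim\delta$, that is, $Y\lesssim\delta/\mu$. The same three equations then give
\begin{equation}\label{eq:stage1}
X_N[\chi e^{i\eps r^2/8}]\lesssim\delta/\mu .
\end{equation}
Since $E\le\mu$, Eq.~(\ref{eq:MX}) proves Eq.~(\ref{eq:main}) for $N\ge N_*$.

The remaining part of the beam starts at $N=\min(N_0,N_*)$. There $X_N[\chi]\lesssim\delta$, by Eq.~(\ref{eq:phase}) together with either Eq.~(\ref{eq:stage1}) or the initial condition. From this plane on we replace $\eps$ by $\eps(1-\eps^2/16)^{-1/2}$ in the scaling transformation, so that $\Omega=1$. This dilates $\chi$ by a factor $1+O(\eps^2)$ and changes its bounded energy by $O(\eps^2)$. By Eqs.~(\ref{eq:phase}) and (\ref{eq:smallN}), the new starting value is $Y\lesssim\delta$.

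With $\langle r^2\rangle\le2(E+Y)$, Eqs.~(\ref{eq:smallN}) and (\ref{eq:Y}) give
\[
\partial_\tau Y\lesssim\eps N\,(Y+\eps^2).
\]
The integral of $\eps N$ over all later $\tau$ is at most $N_*$. Therefore $Y\lesssim\delta$ and $X_N[\chi]\lesssim\delta$ at all later times. Equation~(\ref{eq:MX}) completes the proof of Eq.~(\ref{eq:main}).

Finally, let $N\le1$. Let $n_G=e^{-r^2}/\pi$, and let $\nu=\cE_0[\chi]-1$ be the excess energy without interaction. The Gaussian trial state gives $E\le1+\pi N\int n_G^2$, so
\begin{align*}
\nu&\le X_N+\pi N\int(n_G^2-\rho^2)\\
&\le X_N+2\pi N\int n_G(n_G-\rho)\le X_N+4N\sqrt\nu .
\end{align*}
The last step uses $\int|\rho-n_G|\le2\sqrt\nu$, which holds because the excited fraction is at most $\nu$. Thus $\nu\le2X_N+16N^2$.

The number $\bar n$ is defined by $1+\bar n=\langle p^2+\omega^2r^2\rangle/(2\omega)$, which is at least $M^2$. Returning from $\chi$ to $\psi$ adds the phase $\eps r^2/4$ in scaled coordinates, and $\omega b^2=1+O(\eps^2)$. Equation~(\ref{eq:phase}) at zero interaction then gives $\bar n\lesssim\nu+\eps^2$. This proves Eq.~(\ref{eq:main2}).

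\subsection{Comparison with an abruptly diluted beam}

To see what the compensation achieves, consider the opposite limit, in which $N$ drops to zero immediately behind the entrance. By Sect.~\ref{any}, $M^2$ then keeps the value of the entering ground state in any round harmonic guide. For large $N_0$ this value satisfies
\[
M^4\asymp\mu^{-1}\int_0^\infty sf'^2\,\dd s\gtrsim\ln N_0 .
\]
Indeed, $U=|\xi|+O(\ell)$ implies that $f$ drops by $\gtrsim\sqrt L$ between $\xi=-2L$ and $\xi=-L$, for $C\ell\le L\le\mu/4$. By the Cauchy-Schwarz inequality each such interval contributes $\gtrsim\mu$ to the integral, and there are $\asymp\ln\mu$ disjoint ones.

This is the analogue of the limit set by the source shape in Ref.~\cite{Jeppesen2008}, and it diverges with the flux. The matched beam enters with the same $M^2$, yet Eq.~(\ref{eq:main2}) brings it to within order $a/g$ of the Heisenberg limit.

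\subsection{Application to a slow rubidium beam}

As an example we combine the values $J=4.5\times10^6$~s$^{-1}$, $a=0.0027\,g$ and $z_0=230~\mu$m of Ref.~\cite{KB2010} with $a_s=5.3$~nm. The launch velocity is $v_0=3.5$~mm/s, the matched wavefront radius is $1.8$~mm, and $N_0=13.7$. At the entrance the transverse chemical potential is about $3\%$ of $mv_0^2$, and the relative anharmonicity across the beam is about $10^{-4}$. Both decrease along the beam, which supports the use of Eq.~(\ref{eq:gp}). At a much higher flux or a much smaller $a$, a larger $z_0$ is needed to keep the beam paraxial.

Equations~(\ref{eq:bound1}) and (\ref{eq:Lambda}) with $j=3$ give $M^4\le6/5+8N_0/315<1.55$, and hence
\[
M^2<1.25
\]
along the entire beam. At this $v_0$ the bound holds for every $a\ge0$. For an entrance velocity of $13$~mm/s, the choice $j=5$ gives $M^2<1.12$. Both values lie below the upper limit $2.5$ of Ref.~\cite{KB2010} and the value $1.4$ of Ref.~\cite{Jeppesen2008}. They presuppose a ground state input, whereas those measurements include the outcoupling process.

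The constants $C$ and $\delta_*$ have not been evaluated. Equations~(\ref{eq:main}) and (\ref{eq:main2}) therefore establish the scaling with $a/g$ and its independence of the flux, but they do not certify a further number at $0.0027\,g$.

\section{Conclusion}
\label{con}

We have derived bounds on the quality of an interacting, accelerating atom laser beam within the paraxial mean-field model. For a ground state input, an explicit bound holds in any round harmonic guide and gives $M^2<1.25$ for a slow rubidium beam at the flux of Ref.~\cite{KB2010}.

In a gravity compensating quadrupole guide, a matched beam follows the interacting ground state from the Thomas-Fermi profile to the Gaussian. The remaining excitation is at most of order $a/g$, with a constant that does not depend on the flux. The flux only sets the distance, since the Gaussian regime begins where $v$ exceeds $2a_sJ$.

The small residual acceleration that provides long interrogation times thus also cleans the transverse mode, without filtering atoms and without a Feshbach resonance. The preparation of the matched input by a specific outcoupler remains to be studied.

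\end{document}
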